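\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\newcommand{\Dmq}{\Delta m^2}
\newcommand{\eVq}{\ensuremath{\text{eV}^2}}
\newcommand{\dCP}{\delta_\text{CP}}

\title{Global fits to three neutrino mixing: a significance valid for all true parameter values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The significance assigned to the neutrino mass ordering, the octant of $\theta_{23}$ and the CP phase rests either on linear approximations or on simulations at selected parameter values. We show that a modified $\Delta\chi^2$ obeys a closed-form bound on its $p$-value for all true values at once. The bound holds for Gaussian errors and any nonlinear dependence of the predictions on the parameters, and it cannot be improved at this level of generality. An approximate evaluation from the published ranges of the December 2026 global fits rejects the Inverted ordering at $2.9\sigma$--$3.1\sigma$ (nominally $3.8\sigma$--$3.9\sigma$), and the Inverted ordering with conserved CP at about $5\sigma$. Adding the Daya Bay hydrogen-capture sample to one of these fits gives $\sin^2\theta_{13}=0.02170\pm0.00051$, slightly more precise than any of them.}

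\begin{document}
\maketitle

\section{Introduction}

The flavour transitions seen with solar, atmospheric, reactor and accelerator neutrinos are described by the mixing of three massive states. The mixing matrix can be written as a product of rotations,
\begin{equation}
  U = R_{23}(\theta_{23})\,R_{13}(\theta_{13},\dCP)\,R_{12}(\theta_{12})\,,
\end{equation}
and the spectrum is specified by $\Dmq_{21}>0$ and by
\begin{equation}
  \label{eq:dm}
  \Dmq \equiv \tfrac12\left(\Dmq_{31}+\Dmq_{32}\right),
\end{equation}
which is positive for Normal ordering (NO) and negative for Inverted ordering (IO).

In 2012 Gonzalez-Garcia, Maltoni, Salvado and Schwetz~\cite{GMSS} determined these parameters from global data and assessed the significance of the hints on the ordering, the octant and $\dCP$. They found $\sin^2\theta_{13}=0.0227^{+0.0023}_{-0.0024}$, with the two orderings separated by only $\Delta\chi^2\approx0.5$. After the 207-day results of JUNO~\cite{JUNO}, three global fits prefer NO, with $\Delta\chi^2=14.2$~\cite{NuFit7}, $(3.9)^2$~\cite{Bari} and $14.1$~\cite{Valencia}; see also Ref.~\cite{Jin}. It therefore matters what error rate such numbers imply.

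If the predictions of the two orderings depend linearly, and in the same way, on the parameters, then $\Delta\chi^2$ is normally distributed~\cite{Qian,Blennow}. The periodicity of $\dCP$, the octant degeneracy and the multiple minima of JUNO all violate this condition. Simulations find sizeable departures from the standard distributions for $\dCP$ and $\theta_{23}$, which depend on the unknown true parameters~\cite{BCF,Elevant}. Tests of the ordering are accordingly calibrated with pseudo-experiments at assumed true values~\cite{Lessons,JUNO,T2K}, or analytically for a subset of the data, as for the accelerator--reactor disappearance combination in Ref.~\cite{NuFit7}. However, much of the present preference comes from atmospheric samples which enter the fits as $\chi^2$ tables, and pseudo-experiments cannot be generated from a table.

In this article we obtain a calibration which needs neither linearity nor simulation. It draws on several earlier ideas. Averaged likelihood ratios have been related to $p$-values, asymptotically, by Bayer and Seljak~\cite{Bayer} and by Robnik and Seljak~\cite{Robnik}. Finite-sample guarantees based on Markov's inequality underlie universal inference~\cite{Universal}. Rejecting a hypothesis by rejecting each of its points is the intersection--union principle~\cite{Berger}. The closest mathematical result is a sharp inequality for convex functions of Gaussian variables due to Gozlan, Madiman, Roberto and Samson~\cite{Gozlan}. We extend that inequality to include the sensitivity of the experiment, and build from it a test between composite hypotheses. The formula of Refs.~\cite{Qian,Blennow} then becomes, in a stated range, a rigorous bound for arbitrary nonlinear models. We are not aware of an earlier result of this kind.

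Sec.~\ref{sec:results} states the bound and the numerical results. Sec.~\ref{sec:t13} contains the update of $\theta_{13}$. In Sec.~\ref{sec:order} we prove the bound (Sec.~\ref{sec:proof}), derive its main properties (Sec.~\ref{sec:props}) and evaluate it for present data (Sec.~\ref{sec:eval}). We conclude in Sec.~\ref{sec:dis}. No event spectra have been refitted: all numbers follow from published values and the formulas given below.

\section{Significance and Parameters: Main Results}
\label{sec:results}

Let $\omega$ denote all the parameters, including the ordering and the systematic pulls. The data $x\in\mathbb{R}^n$, including auxiliary measurements, are taken to be Gaussian with mean $\mu(\omega)$ and invertible covariance $\Sigma(\omega)$. The dependence on $\omega$ is arbitrary. We test a set $H_0$ of parameter points against a set $H_1$, for example IO against NO, one octant against the other, or CP conservation against CP violation. The usual statistic is $\Delta\chi^2=\min_{H_0}\chi^2-\min_{H_1}\chi^2$.

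For each $\omega_0\in H_0$ choose a probability measure $\pi(d\omega|\omega_0)$ on $H_1$, which we call the weight. It may depend on $\omega_0$, but not on the data. Define
\begin{align}
  \chi^2(\omega;\omega_0) &= [x-\mu(\omega)]^T\,\Sigma(\omega_0)^{-1}\,[x-\mu(\omega)]\,,
  \\
  \label{eq:S}
  S(\omega_0) &= \chi^2(\omega_0;\omega_0)
  +2\ln\int_{H_1} e^{-\chi^2(\omega;\omega_0)/2}\,\pi(d\omega|\omega_0)\,,
  \qquad
  S=\inf_{\omega_0\in H_0}S(\omega_0)\,.
\end{align}
For constant $\Sigma$ one has $S\le\Delta\chi^2$. We write $\Phi$ for the standard normal distribution function and $Q=1-\Phi$.

\paragraph{Theorem.}
\textit{Let $T_0\ge0$ be such that, for every $\omega_0\in H_0$, the mean of $S(\omega_0)$ is at most $-T_0$ when $\omega_0$ is true. Then for every $t>0$}
\begin{equation}
  \label{eq:main}
  \sup_{\omega_0\in H_0}P_{\omega_0}(S\ge t)\;\le\;
  Q\!\left(\frac{t+\tau}{2\sqrt\tau}\right),
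  \qquad \tau=\max(t,T_0)\,.
\end{equation}
\textit{One may always take for $T_0$ the smallest $\chi^2$ between a prediction of $H_0$ and the convex hull of the predictions of $H_1$. One may also take $T_0=0$, which gives the $p$-value}
\begin{equation}
  \label{eq:simple}
  p\le Q\big(\sqrt{S}\,\big)\qquad (S>0)\,.
\end{equation}
\textit{For every $t$ and $T_0$ there is a model in which Eq.~\eqref{eq:main} is an equality.}

\medskip
The weight affects the power of the test but not its validity. For $t\le T_0$ the right-hand side of Eq.~\eqref{eq:main} is the expression obtained in Refs.~\cite{Qian,Blennow} in the linear approximation.

\begin{table}\centering\footnotesize
  \begin{tabular}{llc|cc|c|c|cc}
    \hline\hline
    $H_0$ & $H_1$ & Fit & $\Delta\chi^2$ & nominal & $S$ & $e^{-S/2}$ & $Q(\sqrt S)$ & $n_\sigma$\\
    \hline
    IO & NO & \cite{Bari} & 15.2 & $3.9\sigma$ & 8.3 & $1.6\times10^{-2}$ & $2.0\times10^{-3}$ & 3.1\\
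    IO & NO & \cite{Valencia} & 14.1 & $3.8\sigma$ & 6.9 & $3.2\times10^{-2}$ & $4.3\times10^{-3}$ & 2.9\\
    IO, CPC & IO & \cite{Valencia} & 18.5 & $4.3\sigma$ & 10.2 & $6.2\times10^{-3}$ & $7.2\times10^{-4}$ & 3.4\\
    IO, CPC & NO & \cite{Valencia} & 32.6 & $5.7\sigma$ & 24.5 & $4.9\times10^{-6}$ & $3.8\times10^{-7}$ & 5.1\\
    \hline\hline
  \end{tabular}
  \caption{Bounds on the $p$-value, maximized over the true parameters. CPC means $\dCP\in\{0,\pi\}$. The values of $S$ are estimates obtained under approximations (A1)--(A3) of Sec.~\ref{sec:eval}. The column $e^{-S/2}$ is the Markov bound for the same statistic. We use the two-sided convention $Q(\sqrt S)=2Q(n_\sigma)$.}
  \label{tab:results}
\end{table}

Our estimates of $S$ for present data are listed in Tab.~\ref{tab:results}. Within the approximations made there and in Sec.~\ref{sec:t13} we find the following.
\begin{enumerate}
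\item IO is rejected at about $3\sigma$ or more, whatever the true values of $\dCP$, $\theta_{23}$ and $|\Dmq|$.

\item If IO is assumed, CP conservation is rejected at about $3.4\sigma$ or more. If the ordering is left free, IO with conserved CP is rejected at about $5\sigma$. A simulation would need more than $10^7$ pseudo-experiments per true point to check this level.

\item These $p$-value bounds are 7 to 13 times smaller than those from Markov's inequality.

\item Nothing is established about the octant, non-maximal $\theta_{23}$, or CP violation with the ordering left free. In the fit of Ref.~\cite{Bari} all three have $S\le\Delta\chi^2\lesssim2$.

\item Including the Daya Bay hydrogen-capture sample gives, for NO,
\begin{equation}
  \label{eq:t13}
  \sin^2\theta_{13}=0.02170\pm0.00051\,,\qquad
  |U_{e3}|=0.142\to0.152\quad(3\sigma)\,.
\end{equation}
This is to be compared with $0.02237^{+0.00052}_{-0.00060}$~\cite{NuFit7}, $0.02218^{+0.00055}_{-0.00056}$~\cite{Bari} and $0.02212^{+0.00054}_{-0.00055}$~\cite{Valencia}.
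\end{enumerate}

\section{Determination of $\theta_{13}$ and Capture on Hydrogen}
\label{sec:t13}

The short-baseline reactor input of Ref.~\cite{Valencia} consists of the gadolinium-capture samples of Daya Bay and RENO. Daya Bay has also measured, with capture on hydrogen~\cite{DBH},
\begin{equation}
  \label{eq:nH}
  \sin^22\theta_{13}=0.0759^{+0.0050}_{-0.0049}\,,\qquad
  \frac{|\Dmq_{32}|}{10^{-3}~\eVq}=
  2.72^{+0.14}_{-0.15}\ \text{(NO)}\,,\quad 2.83^{+0.14}_{-0.15}\ \text{(IO)}\,.
\end{equation}
The collaboration finds this determination of $\theta_{13}$ to be essentially independent of the gadolinium one, and has combined the two. We carry the same elementary step over to the global fit, treating both likelihoods as independent Gaussians.

For NO, Ref.~\cite{Valencia} corresponds to $\sin^22\theta_{13}=0.08652\pm0.00210$ and $|\Dmq_{32}|=2.432\times10^{-3}~\eVq$. The splitting is known ten times better than in Eq.~\eqref{eq:nH}, so we hold it fixed. It lies $1.92$ standard deviations below the hydrogen value. If $\rho$ is the correlation between the two quantities in Eq.~\eqref{eq:nH}, the hydrogen sample then measures
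\begin{equation}
  \sin^22\theta_{13}=(0.0759-0.0096\,\rho)\pm0.0050\sqrt{1-\rho^2}\,.
\end{equation}
For $\rho=0$ the weighted mean with the global value is $0.08493\pm0.00194$, which is Eq.~\eqref{eq:t13}. A non-zero $\rho$ can only reduce the error. For $-0.5\le\rho\le0$, the sign seen in the Daya Bay data used in Ref.~\cite{Bari}, the central value of $\sin^2\theta_{13}$ rises by at most $0.00013$.

The same sample has a small effect on the ordering. Let $a$ and $b$ be the differences between the global and hydrogen values of $\sin^22\theta_{13}$ and $|\Dmq_{32}|$, in units of their combined errors. The minimum of $\chi^2$ increases by
\begin{equation}
  \frac{(a-b)^2}{2(1-\rho')}+\frac{(a+b)^2}{2(1+\rho')}\,,
\end{equation}
where $\rho'$ is the correlation between $a$ and $b$. For NO we have $(a,b)=(1.96,-1.91)$. For IO the global values are $0.08725$ and $2.514\times10^{-3}~\eVq$, so that $(a,b)=(2.09,-2.09)$. The preference for NO thus grows by about $1.3/(1-\rho')$, where the rounding of the inputs makes the numerator uncertain by $0.3$. Since this gain depends on $\rho'$, we do not include it in Tab.~\ref{tab:results}. Note also that for $\rho'=0$ the hydrogen sample is in a $2.3\sigma$ tension with the global fit for NO.

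\section{Determination of the Ordering and $\dCP$}
\label{sec:order}

We first show why $\Delta\chi^2$ has to be modified. Set $\Sigma=1$, let $H_0$ predict $\mu=0$, and let $H_1$ predict a circle, $\mu=\sqrt t\,(\cos\dCP,\sin\dCP)$. Then $\Delta\chi^2=2\sqrt t\,|x|-t$ and
\begin{equation}
  P(\Delta\chi^2\ge t)=P(|x|\ge\sqrt t)=e^{-t/2}\,.
\end{equation}
For $t=14.1$ this is $8.7\times10^{-4}$, ten times the value $Q(\sqrt t)$ given by the linear approximation. If instead $H_1$ consists of $N$ orthogonal vectors of length $\sqrt t$, the probability is $1-\Phi(\sqrt t)^N$, which tends to one for large $N$. Hence no non-trivial bound on the $p$-value in terms of $\Delta\chi^2$ alone holds for all models.

\subsection{Proof of the bound}
\label{sec:proof}

The only non-elementary input is Ehrhard's inequality~\cite{Ehrhard}. For the standard Gaussian measure $\gamma$ on $\mathbb{R}^n$, non-empty closed convex sets $A$ and $B$, and $0<\lambda<1$, it states that
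\begin{equation}
  \label{eq:ehr}
  \Phi^{-1}\big[\gamma(\lambda A+(1-\lambda)B)\big]\ge
  \lambda\,\Phi^{-1}[\gamma(A)]+(1-\lambda)\,\Phi^{-1}[\gamma(B)]\,.
\end{equation}
Our use of it follows Ref.~\cite{Gozlan}, where the case $M=0$ of Eq.~\eqref{eq:lemma} below is proved. Related arguments for the mean and the lower tail appear in Refs.~\cite{Kwapien,Paouris}.

\paragraph{Reduction to a convex function.}
Let $\omega_0$ be the true point. Since $S\le S(\omega_0)$, it suffices to bound the tail of $S(\omega_0)$. Put
\begin{equation}
  z=\Sigma(\omega_0)^{-1/2}[x-\mu(\omega_0)]\,,\qquad
  v=\Sigma(\omega_0)^{-1/2}[\mu(\omega)-\mu(\omega_0)]\,.
\end{equation}
Then $z$ is a standard Gaussian vector and $\chi^2(\omega;\omega_0)=|z-v|^2$. If $\nu$ is the distribution of $v$ induced by the weight, we have $S(\omega_0)=2f(z)$ with
\begin{equation}
  \label{eq:f}
  f(z)=\ln\int e^{z\cdot v-|v|^2/2}\,\nu(dv)\,.
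\end{equation}
This function is finite and at most $|z|^2/2$. It is convex by H\"older's inequality, so it is continuous and bounded below by an affine function, and its mean $\langle f\rangle$ is finite. Exchanging the order of integration gives $\langle e^f\rangle=1$.

Setting $u=t/2$ and $M=T_0/2$, we have to show that $\langle f\rangle\le-M$ implies
\begin{equation}
  \label{eq:lemma}
  P(f\ge u)\le Q\!\left(\frac{u+c}{\sqrt{2c}}\right),\qquad c=\max(u,M)\,,
\end{equation}
for all $u>0$.

\paragraph{Comparison with a normal variable.}
If $f$ is constant then $f=0$ and Eq.~\eqref{eq:lemma} is trivial. Otherwise $f$ is unbounded above, and $F(s)\equiv P(f\le s)<1$ for all $s$. By Markov's inequality $F(s)\ge1-e^{-s}>0$ for $s>0$. Thus $h(s)\equiv\Phi^{-1}[F(s)]$ is finite for $s>0$, is non-decreasing, and tends to infinity with $s$.

The sets $A_s=\{f\le s\}$ are closed and convex, and $\lambda A_s+(1-\lambda)A_{s'}\subset A_{\lambda s+(1-\lambda)s'}$. By Eq.~\eqref{eq:ehr}, $h$ is concave on the interval where $F>0$. It therefore lies below a supporting line at $s=u$. The slope of this line is positive because $h$ is unbounded, and we call it $1/D$:
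\begin{equation}
  F(s)\le\Phi\!\left(h(u)+\frac{s-u}{D}\right)\qquad\text{for all } s\,.
\end{equation}
The right-hand side is the distribution function of a normal variable $Y$ with standard deviation $D$ and mean $-k$, where
\begin{equation}
  \label{eq:k}
  k=D\,h(u)-u\,.
\end{equation}
So $f$ is stochastically larger than $Y$, and the mean of any increasing function of $f$ is at least that of the same function of $Y$. Applied to the identity and to the exponential, this gives
\begin{equation}
  -k\le\langle f\rangle\le-M\,,\qquad
  e^{-k+D^2/2}\le\langle e^f\rangle=1\,.
\end{equation}
Hence $k\ge M$ and $0<D\le\sqrt{2k}$. From Eq.~\eqref{eq:k},
\begin{equation}
  h(u)=\frac{u+k}{D}\ge\frac{u+k}{\sqrt{2k}}\ge\frac{u+c}{\sqrt{2c}}\,.
\end{equation}
The last step holds because $(u+k)/\sqrt{2k}$ decreases for $k<u$ and increases for $k>u$. This bounds $P(f>u)=Q(h(u))$. Applying the result at $u'<u$ and letting $u'\to u$ yields Eq.~\eqref{eq:lemma}, and with it Eq.~\eqref{eq:main}.

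\paragraph{Admissible values of $T_0$.}
Let $v_*$ be the point closest to the origin in the closed convex hull of all the vectors $v$ with $\omega\in H_1$. Then $v\cdot v_*\ge|v_*|^2$ for each of them. By Jensen's inequality,
\begin{equation}
  \langle f\rangle=\langle f-z\cdot v_*\rangle
  \le\ln\big\langle e^{f-z\cdot v_*}\big\rangle
  =\ln\int e^{-v\cdot v_*+|v_*|^2/2}\,\nu(dv)\le-\tfrac12|v_*|^2\,.
\end{equation}
Therefore any $T_0$ between $0$ and $\inf_{\omega_0}|v_*|^2$ is admissible. For $T_0=0$ we have $\tau=t$, which gives Eq.~\eqref{eq:simple}.

\paragraph{Optimality.}
Let $H_0$ and $H_1$ be single points with $|v|^2=\tau$. Then $S=2z\cdot v-\tau$ is normal, with mean $-\tau\le-T_0$ and standard deviation $2\sqrt\tau$, and Eq.~\eqref{eq:main} is an equality. This completes the proof.

\subsection{Nuisance parameters, combinations and biases}
\label{sec:props}

\paragraph{Linear parameters.}
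Averaging over hundreds of pulls with a fixed weight would destroy the power of the test. This is avoided by letting the weight follow $\omega_0$. Take $\Sigma$ constant, rescaled to $\Sigma=1$, and suppose that $\omega=(\eta,\xi)$ with
\begin{equation}
  \label{eq:linear}
  \mu(\eta,\xi)=\bar\mu(\eta)+K\xi\,,
\end{equation}
where the matrix $K$ is fixed and $\xi$ is unrestricted. Let $\Pi$ be the orthogonal projector on the range of $K$. Given $(\eta_0,\xi_0)$, distribute $\eta$ according to any $\pi(d\eta|\eta_0)$ and fix $\xi$ by
\begin{equation}
  K\xi=K\xi_0-\Pi\,[\bar\mu(\eta)-\bar\mu(\eta_0)]\,.
\end{equation}
Then $\Pi[x-\mu(\eta,\xi)]=\Pi[x-\mu(\eta_0,\xi_0)]$, so this component cancels between the two terms of $S(\omega_0)$. What remains of $\chi^2$ is
\begin{equation}
  \big|(1-\Pi)[x-\bar\mu(\eta)]\big|^2=\min_\xi\chi^2(\eta,\xi)\,.
\end{equation}
Thus Eq.~\eqref{eq:S} can be applied directly to a $\chi^2$ which has been minimized over $\xi$, at no cost.

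In particular, if $\eta$ consists only of the ordering then $S=\Delta\chi^2$, and the convex-hull value of $T_0$ is the usual Asimov one. This is the setting of Refs.~\cite{Qian,Blennow}.

\paragraph{Independent data sets.}
The usual $\Delta\chi^2$ is not additive: T2K and NOvA can each prefer NO while together they prefer IO~\cite{NuFit6}. Values of $S$, on the contrary, may be added. Consider a fixed list of independent data sets, each with its own weight and statistic $S_j$. The sum $\sum_jS_j(\omega_0)$ is again twice a function of the form~\eqref{eq:f}, with $\nu$ a product measure. Since $\sum_jS_j\le\sum_jS_j(\omega_0)$, Eq.~\eqref{eq:main} holds for $\sum_jS_j$, negative terms included, with the individual values of $T_0$ added.

\paragraph{Unmodelled systematics.}
Suppose that the true mean is $\mu(\omega_0)+\beta$, where the bias $\beta$ is unknown but satisfies $\beta^T\Sigma(\omega_0)^{-1}\beta\le B^2$. By the Neyman--Pearson lemma, among all events of probability at most $Q(Z)$ without the bias, the most probable one with the bias is a half-space. Its probability is at most $Q(Z-B)$. Such a bias therefore lowers the argument of $Q$ in Eq.~\eqref{eq:main} by at most $B$, whatever its shape.

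\paragraph{Poisson data.}
For an arbitrary likelihood $L$ one can define $S$ with $\chi^2=-2\ln L$. Then $\langle e^{S(\omega_0)/2}\rangle\le1$, and the standard Markov bound $p\le e^{-S/2}$ holds. For independent counts $n_i$ with distribution functions $F_i$ under $\omega_0$, the stronger bound~\eqref{eq:simple} can be retained by randomization. With independent uniform numbers $r_i\in(0,1)$, the variables
\begin{equation}
  z_i=\Phi^{-1}\big[(1-r_i)F_i(n_i-1)+r_iF_i(n_i)\big]
\end{equation}
are exactly standard normal. They can be inserted in Eq.~\eqref{eq:f}, for instance with $v_i=2\sqrt{\mu_i(\omega)}-2\sqrt{\mu_i(\omega_0)}$. This version needs the binned data, and we do not use it below.

\subsection{Evaluation for present data}
\label{sec:eval}

We treat as nonlinear the ordering, $\dCP$, $\sin^2\theta_{23}$ and $y\equiv|\Dmq|$. The same weight is used in all tests. It is uniform in $\dCP\in[0,2\pi]$ and in $\sin^2\theta_{23}\in[0.4,0.6]$, the interval considered in Ref.~\cite{Elevant}. In $y$ it is Gaussian, centred on the tested value $y_0$, with a width of one percent, $w=2.5\times10^{-5}~\eVq$.

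In order to compute $S$ from published one-dimensional ranges we make three approximations, none of which entered the theorem apart from Gaussianity.
\begin{itemize}
\item[(A1)] The published $\chi^2$ is that of Gaussian data with constant covariance. The pulls, $\theta_{12}$, $\theta_{13}$ and $\Dmq_{21}$ enter as in Eq.~\eqref{eq:linear}.

\item[(A2)] Within $H_1$, the excess of $\chi^2$ over its minimum is the sum of the profiles in $\dCP$, $\sin^2\theta_{23}$ and $y$. Ref.~\cite{Bari} reports only slight correlations.

\item[(A3)] For $\dCP$ and $\sin^2\theta_{23}$, the total length $\ell(N)$ of the $N\sigma$ range is linear between $N=0,1,2,3$. The profile in $y$ lies below $(y-\hat y_1)^2/\sigma_1^2$ in $H_1$, and above $(y-\hat y_0)^2/\sigma_0^2$ in $H_0$. Here $\hat y_{0,1}$ are the best-fit values, and $\sigma_1$ ($\sigma_0$) is the smallest (largest) of the six published half-widths, each divided by its $N$.
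\end{itemize}

By (A2) the integral in Eq.~\eqref{eq:S} factorizes. Each of the two uniform weights gives a factor $W/R$, where $R$ is the length of its interval. Dropping the positive contribution from beyond $3\sigma$,
\begin{equation}
  \label{eq:W}
  W=\int_0^3e^{-N^2/2}\,d\ell(N)=0.515\,\ell(1)+0.287\,\ell(2)+0.0536\,\ell(3)\,.
\end{equation}
We denote the resulting values of $2\ln(R/W)$ by $c_\delta$ and $c_{23}$. With $V=\sigma_1^2+w^2$, the integral over $y$ is at least
\begin{equation}
  \int\frac{dy}{\sqrt{2\pi}\,w}\,
  e^{-(y-y_0)^2/2w^2}\,e^{-(y-\hat y_1)^2/2\sigma_1^2}
  =\frac{\sigma_1}{\sqrt V}\,e^{-(y_0-\hat y_1)^2/2V}\,.
\end{equation}
Therefore
\begin{equation}
  \label{eq:Sy}
  S(\omega_0)\ge\Delta\chi^2-c_\delta-c_{23}-\ln\frac{V}{\sigma_1^2}
  +\frac{(y_0-\hat y_0)^2}{\sigma_0^2}-\frac{(y_0-\hat y_1)^2}{V}\,.
\end{equation}
Put $\epsilon=\hat y_0-\hat y_1$. For $V>\sigma_0^2$ the right-hand side is smallest at $y_0-\hat y_0=\epsilon\,\sigma_0^2/(V-\sigma_0^2)$, and we obtain
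\begin{equation}
  \label{eq:eval}
  S\ge\Delta\chi^2-c_\delta-c_{23}-c_m\,,\qquad
  c_m=\ln\frac{V}{\sigma_1^2}+\frac{\epsilon^2}{V-\sigma_0^2}\,.
\end{equation}
Beyond $3\sigma$ the parabolas in (A3) are an extrapolation. However, Eq.~\eqref{eq:Sy} shows that in that region the profile of $H_0$ only has to stay above the wider parabola $(y_0-\hat y_1)^2/V$.

\begin{table}\centering\footnotesize
  \begin{tabular}{l|cccc}
    \hline\hline
    Fit & \cite{Bari} & \cite{Valencia} & \cite{Valencia} & \cite{Valencia}\\
    $H_0$ / $H_1$ & IO / NO & IO / NO & IO, CPC / IO & IO, CPC / NO\\
    \hline
    $\dCP/\pi$:\hfill $\ell(1)$ & 0.291 & 0.23 & 0.25 & 0.23\\
    \hfill $\ell(2)$ & 0.727 & 0.69 & 0.48 & 0.69\\
    \hfill $\ell(3)$ & 1.161 & 1.22 & 0.70 & 1.22\\
    $\sin^2\theta_{23}$:\hfill $\ell(1)$ & 0.0680 & 0.041 & 0.029 & 0.041\\
    \hfill $\ell(2)$ & 0.1037 & 0.122 & 0.092 & 0.122\\
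    \hfill $\ell(3)$ & 0.1296 & 0.147 & 0.149 & 0.147\\
    $\sigma_1/10^{-5}~\eVq$ & 1.30 & 1.40 & 1.46 & 1.40\\
    $\sigma_0/10^{-5}~\eVq$ & 1.74 & 2.04 & 2.04 & 2.04\\
    $|\epsilon|/10^{-5}~\eVq$ & 0.90 & 0.82 & 1.30 & 2.12\\
    \hline
    $c_\delta$ & 3.12 & 3.31 & 3.77 & 3.31\\
    $c_{23}$ & 2.05 & 2.28 & 2.80 & 2.28\\
    $c_m$ & 1.71 & 1.60 & 1.77 & 2.54\\
    \hline\hline
  \end{tabular}
  \caption{Inputs to Eq.~\eqref{eq:eval}, derived from Table~II of Ref.~\cite{Bari} and Table~I of Ref.~\cite{Valencia}, and the resulting corrections. The values of $|\Dmq_{31}|$ in Ref.~\cite{Valencia} are converted by means of Eq.~\eqref{eq:dm} with $\Dmq_{21}=7.42\times10^{-5}~\eVq$.}
  \label{tab:inputs}
\end{table}

The inputs are collected in Tab.~\ref{tab:inputs}, and the right-hand side of Eq.~\eqref{eq:eval} is the value of $S$ quoted in Tab.~\ref{tab:results}. The two tests involving CP conservation use the $4.3\sigma$ reported for IO in Ref.~\cite{Valencia}. They need one further approximation, because the profile in $y$ at $\dCP=0,\pi$ is not tabulated. We keep its width and displace its centre by $1.3\times10^{-5}~\eVq$ in the unfavourable direction. This is the largest change, between the best fit and $\dCP=0,\pi$, of the term $\cos\dCP\sin\theta_{13}\sin2\theta_{12}\tan\theta_{23}\,\Dmq_{21}$ in the splitting measured by $\nu_\mu$ disappearance~\cite{NPZ}.

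In the ordering test one unit of $S$ corresponds to about $0.17\sigma$. The estimates respond to our choices as follows.
\begin{itemize}
\item For a Gaussian likelihood with correlation matrix $C$ among the three parameters, dropping (A2) adds $\ln\det C$ to Eq.~\eqref{eq:eval}. If no correlation exceeds $0.3$ in magnitude, the loss is below $0.4$.

\item Without any interpolation, the monotonicity of $\ell(N)$ gives $W\ge0.471\,\ell(1)+0.124\,\ell(2)+0.011\,\ell(3)$. This extreme case lowers $S$ by $2.0$ for Ref.~\cite{Bari} and by $2.4$ for Ref.~\cite{Valencia}.

\item The theorem requires a weight chosen independently of the data, whereas ours was chosen after the fits had appeared. Widening the interval of $\sin^2\theta_{23}$ to the 2012 range $0.342\to0.667$~\cite{GMSS} lowers $S$ by $1.0$. Doubling $w$ lowers it by $1.1$.

\item The rounding of the $3.9\sigma$ quoted in Ref.~\cite{Bari} amounts to $\pm0.4$.
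\end{itemize}

\section{Discussion}
\label{sec:dis}

We have shown that the questions on the ordering, $\theta_{23}$ and $\dCP$ studied in Ref.~\cite{GMSS} can be answered with an error rate which is bounded for all true parameter values. The statistic is defined in Eq.~\eqref{eq:S} and the bound is Eq.~\eqref{eq:main}. For Gaussian errors it holds at any exposure, with any degeneracies or boundaries. The statistic reduces to $\Delta\chi^2$ in the linear test of the ordering, and it can be added over independent experiments.

The theorem is exact, but the entries of Tab.~\ref{tab:results} are estimates. Approximations (A2) and (A3) can be removed by integrating the three-dimensional $\chi^2$ maps of the global fits, which requires no pseudo-experiments. Removing (A1) requires the likelihoods of the experiments. We have done neither.

The resulting $3\sigma$ against IO is lower than the nominal figures. It is a lower limit on the significance and does not show that those figures are wrong. A weight adapted to the expected degeneracies, or a known sensitivity $T_0>S$, could raise it. The result also inherits the dependence of the fits on the atmospheric $\chi^2$ tables. Without them Ref.~\cite{NuFit7} finds $\Delta\chi^2$ between $2.1$ and $5.0$, and no comparable rejection remains.

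As for the parameters themselves, our gain over the December 2026 fits is modest and limited to $\theta_{13}$. The hydrogen-capture sample reduces its error by about $7\%$ and lowers its central value by about $0.8\sigma$ with respect to Ref.~\cite{Valencia}. We do not improve the ranges of the other five parameters.

\end{document}
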